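\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\def\cP{\mathcal{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\fM{\mathfrak{M}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title{Short sums of values of the Ramanujan $\tau$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every integer is a sum of $657$ values of the Ramanujan
function $\tau(n)$. We also prove that every integer $N$ with $|N|\ge3$ is
a sum of $799$ values $\tau(n_i)$ with
$$
\max_i n_i\ll |N|^{2/11}\exp\left(-\Bigl(\frac{4\log 2}{121}-\eps\Bigr)
\frac{\log|N|}{\log\log|N|}\right).
$$
The constant $(4\log2)/121$ is best possible for any fixed number of
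summands.
\end{abstract}

\section{Introduction}

The numbers $\tau(n)$ are the coefficients of the series
$$
\sum_{n\ge1}\tau(n)z^n=z\prod_{n\ge1}(1-z^n)^{24}.
$$
We shall use the following facts about them.
\begin{itemize}
\item The function $\tau$ is multiplicative and takes integer values.
\item For a prime $p$ and $j\ge1$ one has
$\tau(p^{j+1})=\tau(p)\tau(p^j)-p^{11}\tau(p^{j-1})$.
\item $|\tau(n)|\le d(n)n^{11/2}$, where $d(n)$ is the number of divisors
of $n$ (Deligne~\cite{Del}).
\item For every modulus $K$ there is a prime $p$ with $\tau(p)\equiv2$ and
$p^{11}\equiv1\pmod K$. Indeed, one may take any large prime that splits
completely in the field cut out by Deligne's Galois representation modulo
$K$, see~\cite{Ser}.
\item For every $\eta>0$ the primes with $|\tau(p)|\ge(2-\eta)p^{11/2}$
have positive density, by the Sato--Tate law~\cite{BGHT}.
\end{itemize}

Garaev, Garcia and Konyagin~\cite{GGK} showed that every integer $N$ is a
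sum of $74000$ values $\tau(n_i)$ with $n_i\ll|N|^{2/11}+1$.
In~\cite{GGK2}, with $148000$ summands, they reduced the bound for the
$n_i$ by a factor $\exp(c\log|N|/\log\log|N|)$, for some $c>0$.
Snurnitsyn lowered the order of the basis to $8012$ in~\cite{Sn1} and to
$7940$ in~\cite{Sn2}; see also~\cite{Sn3}. Garc\'ia and Nicolae~\cite{GN}
extended the method of~\cite{GGK} to newforms with integer coefficients.
That method solves the Waring--Goldbach problem for eleventh powers and
spends $36$ values of $\tau$ on each prime. Even with the bound of $93$
primes due to Kumchev and Wooley~\cite{KW}, it needs more than $3300$
summands.

Our first result reduces the number of summands and determines the sharp
constant in the bound for the variables. Put $\kappa=(4\log2)/121$.

\begin{theorem}\label{thm:size}
Let $\eps>0$. For every integer $N$ with $|N|\ge3$ there are positive
integers $n_1,\dots,n_{799}$ such that
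$$
\sum_{i=1}^{799}\tau(n_i)=N,\qquad
\max_i n_i\ll|N|^{2/11}
\exp\left(-(\kappa-\eps)\frac{\log|N|}{\log\log|N|}\right).
$$
The statement becomes false if $\kappa$ is replaced by a larger constant,
whatever fixed number of summands is allowed. If only the bound
$n_i\ll|N|^{2/11}+1$ is required, then $793$ summands suffice for every
integer $N$.
\end{theorem}

With no restriction on the variables we need fewer summands.

\begin{theorem}\label{thm:order}
Every integer is a sum of $657$ values of $\tau(n)$.
\end{theorem}

We do not claim that these numbers of summands are optimal. Counting shows
that at least six are necessary when $n_i\ll|N|^{2/11}+1$, and the truth is
presumably close to this.

The number $793$ arises as $2\times324+4\times36+1$. We show that the sums
of $324$ values of $\tau$ form a set of almost full size in the logarithmic
sense. Then we apply the circle method to two copies of this set and only
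four eleventh powers of primes. Two observations make the dense set cheap.
First, the classical method of diminishing ranges needs only an
approximation to $p^{11}$, and a difference of two values of $\tau$
provides one. Second, the inequalities of Pl\"unnecke and Ruzsa turn
information about differences into growth of sums, so that changes of sign
need not always be paid for. From~\cite{GGK} we take the
relation~\eqref{eq:six}, the argument of Lemma~\ref{lem:GGK}, and the idea
of pairing primes with congruent values of $\tau$, which is used there
modulo a prime.

\bigskip

The letters $p$ and $\ell$, with or without indices, denote primes, and
$e(x)=e^{2\pi ix}$. The letter $C$ denotes a positive constant, not always
the same. For a finite set $\cX\subset\Z$ we write $m\cX$ for its $m$-fold
sumset, with $0\cX=\{0\}$, and put
$\widehat{\cX}(\alpha)=\sum_{x\in\cX}e(\alpha x)$. Throughout, $P$ is a
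large real parameter, $Y=P^{11}$, and $\cP$ is the set of primes in
$(P,2P]$. The notation $U\lesssim V$ means that $U\ll P^{\eps}V$ for every
$\eps>0$. Implied constants may depend on $\eps$ and on other fixed
parameters.

\section{Preliminary statements}

We begin with two standard sumset inequalities, see~\cite{TV}.

\begin{lemma}\label{lem:PR}
Let $\cX,\cB\subset\Z$ be finite and nonempty.

{\rm(i) (Ruzsa)} $|\cB-\cB|\,|\cX|\le|\cB+\cX|^2$.

{\rm(ii) (Pl\"unnecke)} If $r\ge1$ and $|\cX+r\cB|\le L|\cX|$, then there
is $\cX'\subset\cX$ with $|\cX'|\ge|\cX|/2$ and
$|\cX'+(r+1)\cB|\le(2L)^{1+1/r}|\cX'|$.
\end{lemma}

Pl\"unnecke's inequality is usually stated with a nonempty $\cX'$ and with
$L$ in place of $2L$. To obtain (ii), apply it repeatedly to the part of
$\cX$ not yet chosen, as long as that part has more than $|\cX|/2$ elements.

Next we quote estimates for the sums
$$
F(\alpha)=\sum_{P<n\le2P}e(\alpha n^{11}),\qquad
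f(\alpha)=\sum_{p\in\cP}e(\alpha p^{11}).
$$
For $1\le Q\le P$ let $\fM(Q)\subset\R/\Z$ be the union of the disjoint
arcs $|q\alpha-a|\le Q/Y$ with $1\le a\le q\le Q$ and $(a,q)=1$. On such an
arc we write $\alpha=a/q+\beta$ and $h(\alpha)=q(1+Y|\beta|)$. Let $w$ be
the multiplicative function with
$$
w(\ell^{11u+1})=11\ell^{-u-1/2},\qquad
w(\ell^{11u+v})=\ell^{-u-1}\quad(u\ge0,\ 2\le v\le11).
$$
Taking the Euler product, we see that $\sum_{q\le P}w(q)^2\lesssim1$.

\begin{lemma}\label{lem:weyl}
{\rm(i)} Let $\Psi(\alpha)=w(q)(1+Y|\beta|)^{-1}$ on $\fM(P^{1/10})$, and
let $\Psi(\alpha)=0$ elsewhere. Then
$|F(\alpha)|\lesssim P^{1-1/110}+P\Psi(\alpha)$.

{\rm(ii)} If $\alpha\notin\fM(P^{1/165})$, then
$|f(\alpha)|\lesssim P^{1-1/330}$.

{\rm(iii)} If $\alpha\in\fM(P^{1/165})$, then
$f(\alpha)\ll(d(q)\log P)^CP\,h(\alpha)^{-1/2}$.
\end{lemma}

Parts (i) and (ii) are the case $k=11$ of~\cite[Lemmas 2.1 and 2.2]{KW}.
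Part (iii) follows from Ren's estimate~\cite{Ren}
$$
\sum_{P<n\le2P}\Lambda(n)e\bigl((a/q+\beta)n^{11}\bigr)\ll
(d(q)\log P)^C\bigl(P^{1/2}h^{1/2}+P^{4/5}+Ph^{-1/2}\bigr),
$$
where $(a,q)=1$ and $h=q(1+Y|\beta|)$. (To remove the weight, discard the
higher prime powers and express a smooth truncation of $1/\log n$ as a
Fourier integral in the variable $n^{11}$.)

\bigskip

We turn to the values of $\tau$. It was found in~\cite{GGK} that
\begin{equation}\label{eq:six}
\lambda:=370944=-\tau(12)=\tau(27)+\tau(55)+\tau(69)+\tau(90)+\tau(105).
\end{equation}
Hence, if $n$ and $n'$ have no prime factor up to $23$, then
\begin{equation}\label{eq:sign}
\lambda\bigl(\tau(n)-\tau(n')\bigr)=\tau(12n')+
\sum_{b\in\{27,55,69,90,105\}}\tau(bn).
\end{equation}
Our basic set is
$$
\cA=\{\tau(pp'):\ p,p'\in\cP\},
$$
where $p=p'$ is allowed. Its elements are $O(Y)$. By~\eqref{eq:sign},
$\lambda$ times any element of $\cA-\cA$ is a sum of six values $\tau(n)$
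with $n\ll P^2$. For $p\ne p'$ we have
\begin{equation}\label{eq:pair}
\tau(pp')-\tau(p^2)=p^{11}+\tau(p)\bigl(\tau(p')-\tau(p)\bigr).
\end{equation}
For $r\ge1$ put
$$
\cE_r=\{p\in\cP:\ p^{11}\notin r\cA-r\cA\}.
$$

\begin{lemma}\label{lem:GGK}
The sums $\sum_{p\in I}\tau(p)$, where $I$ runs over the $r$-element
subsets of $\cE_r$, are distinct. In particular, $|\cE_6|\ll P^{11/12}$.
\end{lemma}

\begin{proof}
Suppose that $I\ne J$ give the same sum, and take $p\in I\setminus J$.
Multiplying by $\tau(p)$ and using $\tau(p)^2=\tau(p^2)+p^{11}$, we get
$$
p^{11}=\sum_{p'\in J}\tau(pp')-\sum_{p'\in I}\tau(pp'),
$$
which contradicts $p\in\cE_r$. All the sums are $O(P^{11/2})$, so
$\binom{|\cE_6|}{6}\ll P^{11/2}$.
\end{proof}

Call a set of integers \emph{spaced} if any two of its elements differ by
more than $2P^{10}$. Part (i) of the next lemma is essentially contained
in~\cite{GGK3}; for the argument in (iii) compare~\cite{Ru}.

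\begin{lemma}\label{lem:A}
{\rm(i)} $|\cA|\gtrsim P$.

{\rm(ii)} $\cA-\cA$ contains a spaced set of $\gtrsim P$ elements.

{\rm(iii)} For fixed $m\ge1$, the set $m\cA$ contains a spaced set of
$\gtrsim P^{1-2^{-m}}$ elements.

{\rm(iv)} For every $q\le P^{1/2}$, the set $\cA-\cA$ meets $\gtrsim q$
residue classes modulo $q$.
\end{lemma}

\begin{proof}
(i) Let $\cT=\{\tau(p):p\in\cP\}$. Products of two distinct elements of
$\cT$ lie in $\cA$, so the divisor bound gives the claim if
$|\cT|\ge P^{1/2}$. Suppose that $|\cT|<P^{1/2}$. If
$\tau(p_1^2)=\tau(p_2^2)$ and $p_1\ne p_2$, then
$$
0\ne p_1^{11}-p_2^{11}=\tau(p_1)^2-\tau(p_2)^2.
$$
The right side takes at most $P$ values. Each value arises from
$\lesssim1$ pairs, since $p_1-p_2$ divides it and, once this difference is
fixed, there are at most ten choices for $p_1$. By Cauchy's inequality,
$\tau(p^2)$ takes $\gtrsim P$ values.

(ii) Arrange the primes of $\cP$ in increasing order of $\tau(p)$. The gaps
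between consecutive values have sum $O(P^{11/2})$. So for $\gg P/\log P$
primes $p\in\cP$ there is $p'\in\cP\setminus\{p\}$ with
$\tau(p')-\tau(p)\ll P^{9/2}\log P$. For these primes~\eqref{eq:pair} gives
elements $p^{11}+O(P^{10}\log P)$ of $\cA-\cA$. The numbers $p^{11}$ are at
least $P^{10}$ apart, so a spaced subset can be chosen at the cost of a
factor $O(\log P)$.

(iii) Let $\cB=\{\lfloor a/P^{10}\rfloor:a\in\cA\}$. By (ii),
$|\cB-\cB|\gtrsim P$. Lemma~\ref{lem:PR}(i) gives
$|m\cB|^2\gtrsim P\,|(m-1)\cB|$, whence $|m\cB|\gtrsim P^{1-2^{-m}}$ by
induction. For each $b\in m\cB$ the set $m\cA$ has an element in
$[bP^{10},(b+m)P^{10})$, and the claim follows.

(iv) For all but at most $q$ primes $p\in\cP$ there is
$p'\in\cP\setminus\{p\}$ with $\tau(p')\equiv\tau(p)\pmod q$.
By~\eqref{eq:pair}, the set $\cA-\cA$ then meets the class of $p^{11}$.
The primes of $\cP$ are coprime to $q$, so each class arises from
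$\ll11^{\omega(q)}P/q\lesssim P/q$ of them. Here $\omega(q)$ is the number
of prime divisors of $q$.
\end{proof}

The next lemma uses the eleventh powers in $r\cA-r\cA$ to enlarge a set at
the cost of $r$ summands. Adding one such power by means
of~\eqref{eq:sign} would cost $6r$ summands.

\begin{lemma}\label{lem:grow}
Let $r\ge1$ be fixed and suppose that $|\cE_r|\le|\cP|/2$. Then for every
finite nonempty set $\cX\subset\Z$,
$$
|\cX+r\cA|\gtrsim|\cX|\min\left\{P^{1/110},\
(Y/|\cX|)^{r/(3r+2)}\right\}.
$$
\end{lemma}

\begin{proof}
Let $L=|\cX+r\cA|/|\cX|$ and take $\cX'$ from Lemma~\ref{lem:PR}(ii) with
$\cB=\cA$. Put $\cU=\cX'+r\cA$ and $\cV=\cU+\cA$, so that
\begin{equation}\label{eq:UV}
|\cU|\le L|\cX|,\qquad|\cV|\ll L^{1+1/r}|\cX|.
\end{equation}
If $p\in\cP\setminus\cE_r$, then $p^{11}=b-b'$ with $b,b'\in r\cA$. Writing
$p^{11}=(x+b)-(x+b')$ with $x\in\cX'$, we obtain $|\cX'|$ representations of
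$p^{11}$ as a difference of two elements of $\cU$. Counting the solutions
of $u-u'=n^{11}$ with $u,u'\in\cU$ and $P<n\le2P$, we deduce that
$$
P|\cX|\lesssim\int_0^1|\widehat{\cU}(\alpha)|^2F(\alpha)\,d\alpha.
$$
By Lemma~\ref{lem:weyl}(i), Parseval's identity and Cauchy's inequality,
\begin{equation}\label{eq:count}
|\cX|\lesssim P^{-1/110}|\cU|+|\cU|^{1/2}
\left(\int_0^1\Psi(\alpha)^2|\widehat{\cU}(\alpha)|^2\,d\alpha\right)^{1/2}.
\end{equation}

Fix $q\le P^{1/10}$. Let $u_j$ and $v_j$ be the numbers of elements of
$\cU$ and $\cV$ in the class $j$ modulo $q$. For $a\in\cA$ we have
$u_j\le v_{j+a}$. Hence $\sum_ju_j^2\le\sum_jv_jv_{j+t}$ for every
$t\in\cA-\cA$. Summing over the $\gtrsim q$ classes $t$ given by
Lemma~\ref{lem:A}(iv), we obtain, for every real $\beta$,
$$
\sum_{a=1}^q|\widehat{\cU}(a/q+\beta)|^2\le q\sum_ju_j^2\lesssim|\cV|^2.
$$
Therefore the integral in~\eqref{eq:count} is
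$$
\lesssim|\cV|^2\sum_{q\le P^{1/10}}w(q)^2
\int_{\R}\frac{d\beta}{(1+Y|\beta|)^2}\lesssim\frac{|\cV|^2}{Y}.
$$
Now~\eqref{eq:UV} and~\eqref{eq:count} give
$1\lesssim LP^{-1/110}+L^{3/2+1/r}(|\cX|/Y)^{1/2}$, and the lemma follows.
\end{proof}

Finally we need an additive statement that does not involve $\tau$. Its
proof is given in Section~\ref{sec:circle}. Put
$$
\Delta_0=\frac43\cdot\frac1{1210}.
$$

\begin{lemma}\label{lem:circle}
There is an absolute integer $M\ge1$ with the following property. Fix
$\Delta<\Delta_0$ and let $P$ be sufficiently large. Let $\cX\subset[-Y,Y]$
be a set of at least $Y^{1-\Delta}$ multiples of $M$, and let
$\cE\subset\cP$ satisfy $|\cE|\le P^{1-1/300}$. Then every multiple $n$ of
$M$ with $|n|\le Y$ can be written as
$$
n=x+x'+p_1^{11}+p_2^{11}-p_3^{11}-p_4^{11},\qquad
x,x'\in\cX,\quad p_i\in\cP\setminus\cE.
$$
\end{lemma}

\section{Proof of Theorem~\ref{thm:size}}\label{sec:size}

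Let $\cS_s(Z)$ be the set of integers in $[-Z,Z]$ that are sums of $s$
values $\tau(n)$ with $n\le Z^{2/11}$. We call a pair $(s,\Delta)$
\emph{attainable} if
\begin{equation}\label{eq:att}
|\cS_s(Z)|\ge Z^{1-\Delta-o(1)}
\end{equation}
as $Z\to\infty$. We call it \emph{weakly attainable} if~\eqref{eq:att}
holds along some sequence of $Z$ tending to infinity; this notion is needed
only for Theorem~\ref{thm:order}. We call $r$ \emph{good} if
$|\cE_r|\le P^{1-1/300}$ for all large $P$. By Lemma~\ref{lem:GGK} the
number $6$ is good, and by Lemma~\ref{lem:A}(i) the pair $(1,10/11)$ is
attainable.

\begin{lemma}\label{lem:rules}
If $(s,\Delta)$ is attainable, then so are the pairs
\begin{itemize}
\item[\rm(a)] $\bigl(s+m,\ (10\Delta+2^{-m})/11\bigr)$, for every $m\ge1$;
\item[\rm(b)] $(s+6,\ 10\Delta/11)$;
\item[\rm(c)] $\bigl(s+r,\ \Delta-\min\{1/1210,\ r\Delta/(3r+2)\}\bigr)$,
for every good $r$.
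\end{itemize}
The same is true for weakly attainable pairs.
\end{lemma}

\begin{proof}
For (a) and (b) take $Z=P^{10}$. The translates of $\cS_s(Z)$ by the
elements of a spaced set are disjoint. With the set from
Lemma~\ref{lem:A}(iii) we get
$$
|\cS_{s+m}(CP^{11})|\gtrsim P^{10(1-\Delta)+1-2^{-m}}.
$$
With the set from Lemma~\ref{lem:A}(ii), multiplied by $\lambda$, we get
from~\eqref{eq:sign} that
$$
|\cS_{s+6}(CP^{11})|\gtrsim P^{10(1-\Delta)+1}.
$$
For (c) take $Z=P^{11}$ and apply Lemma~\ref{lem:grow} to $\cX=\cS_s(Z)$.
The lower bound in that lemma increases with $|\cX|$, and
$\cX+r\cA\subset\cS_{s+r}(CP^{11})$.
\end{proof}

\begin{lemma}\label{lem:finish}
Let $r$ be good and $\Delta<\Delta_0$. If $(s,\Delta)$ is attainable, then
for all large $Z$ every integer $N\in[-Z,Z]$ is a sum of $2s+24r+1$ values
$\tau(n)$ with $n\ll Z^{2/11}$. If $(s,\Delta)$ is weakly attainable, this
holds for arbitrarily large $Z$.
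\end{lemma}

\begin{proof}
Take a large $Z$ for which~\eqref{eq:att} holds, and let $Y=P^{11}=Z$.
Choose $x_0\in\cS_s(Y)$ in a class modulo $\lambda M$ containing the largest
number of elements of $\cS_s(Y)$. Then the set
$$
\cX=\{x\in M\Z:\ x_0+\lambda x\in\cS_s(Y)\}
$$
satisfies the hypothesis of Lemma~\ref{lem:circle}, with $\Delta$ slightly
increased.

If $\tau(p)\equiv2$ and $p^{11}\equiv1\pmod{\lambda M}$, then
$\tau(p^j)\equiv j+1\pmod{\lambda M}$ for all $j$. So there is $n_0\ll1$
with $\tau(n_0)\equiv N-2x_0\pmod{\lambda M}$. We apply
Lemma~\ref{lem:circle} with $\cE=\cE_r$ and $n=(N-2x_0-\tau(n_0))/\lambda$,
and obtain
$$
N=\tau(n_0)+(x_0+\lambda x)+(x_0+\lambda x')
+\lambda\bigl(p_1^{11}+p_2^{11}-p_3^{11}-p_4^{11}\bigr).
$$
The last bracket is a sum of $4r$ elements of $\cA-\cA$.
By~\eqref{eq:sign}, the last term is therefore a sum of $24r$ values
$\tau(n)$ with $n\ll P^2$.
\end{proof}

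We start from $(1,10/11)$ and apply rule (a) five times with $m=1$, seven
times with $m=2$, eight times with $m=3$ and seven times with $m=4$. Each
application multiplies $\Delta-2^{-m}$ by $10/11$. Rounding upwards, we
obtain in turn the attainable pairs
\begin{equation}\label{eq:start}
(6,\,0.7541),\quad(20,\,0.5087),\quad(44,\,0.3040),\quad(72,\,0.1865).
\end{equation}
Then $32$ applications of (b) give $(264,\,10.7/1210)$. We now use (c) with
$r=6$. Eight applications give $(312,\,2.7/1210)$. Two more, each
multiplying $\Delta$ by $7/10$, give $(324,\,1.323/1210)$. Since
$1.323<4/3$, Lemma~\ref{lem:finish} yields the following statement.

\medskip
$(*)$ \emph{For all large $Z$, every integer in $[-Z,Z]$ is a sum of $793$
values $\tau(n)$ with $n\ll Z^{2/11}$.}
\medskip

This proves the last assertion of the theorem. Applied to $N-6\tau(1)$, it
also proves the first assertion for bounded $N$.

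Let $|N|$ be large and fix a small $\eta>0$. Let $\ell_1<\ell_2<\dots$ be
the primes $\ell>23$ with $|\tau(\ell)|\ge(2-\eta)\ell^{11/2}$. They have
positive density, so $\log\ell_j\sim\log j$. Put $m=\ell_1\cdots\ell_k$,
where $k$ is the largest integer for which $|\tau(m)|\le|N|^{1-\eta}$. Then
$|\tau(m)|=|N|^{1-\eta+o(1)}$ and $\log|\tau(m)|\sim\frac{11}2k\log k$.
Consequently
\begin{equation}\label{eq:k}
k\sim\frac{2(1-\eta)}{11}\cdot\frac{\log|N|}{\log\log|N|}.
\end{equation}
Define $R$ by $\lambda|\tau(m)|R^{11}=|N|$, so that
$R=|N|^{\eta/11+o(1)}>\ell_k$. By Ingham's theorem~\cite{Ing}, the interval
$(R,R+R^{2/3}]$ contains $\gg R^{2/3}/\log R$ primes. Two distinct primes
$p,p'$ among them satisfy $\tau(p')-\tau(p)\ll R^{11/2-2/3}\log R$,
and~\eqref{eq:pair} gives
$$
\tau(pp')-\tau(p^2)=R^{11}\bigl(1+O(R^{-1/3})\bigr).
$$
Thus, for a suitable choice of sign, the number
$N'=\pm\lambda\bigl(\tau(mpp')-\tau(mp^2)\bigr)$ satisfies
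$|N-N'|\le|N|^{1-\eta/34}$. By $(*)$, the difference $N-N'$ is a sum of
$793$ values $\tau(n)$ with $n\ll|N|^{(2/11)(1-\eta/34)}$.
By~\eqref{eq:sign}, the number $N'$ is a sum of six values $\tau(n)$ with
$$
n\ll mR^2\ll|N|^{2/11}\frac{m}{|\tau(m)|^{2/11}}
\le|N|^{2/11}(2-\eta)^{-2k/11}.
$$
In view of~\eqref{eq:k}, this is the required bound when $\eta$ is small
enough in terms of $\eps$.

It remains to show that $\kappa$ is optimal. Suppose that
$N=\sum_{i\le s}\tau(n_i)$, where $s$ is fixed and
$n=\max_in_i\le|N|^{2/11}$. By Deligne's bound and the maximal order of the
divisor function,
$$
|N|\le sn^{11/2}\exp\left(\Bigl(\frac{2\log2}{11}+o(1)\Bigr)
\frac{\log|N|}{\log\log|N|}\right).
$$
Hence $n\ge|N|^{2/11}\exp\bigl(-(\kappa+o(1))\log|N|/\log\log|N|\bigr)$.
This completes the proof of Theorem~\ref{thm:size}.

\section{Proof of Theorem~\ref{thm:order}}

Here we use a dichotomy. If a small $r$ is good, then rule (c) and
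Lemma~\ref{lem:finish} cost fewer summands. If it is not, then short sums
of the values $\tau(p)$ already form a large set.

Let $r$ be the least good number among $3,4,5,6$. If $r\ge4$, then
$|\cE_{r-1}|>P^{299/300}$ for arbitrarily large $P$. By
Lemma~\ref{lem:GGK}, for these $P$ we have
$|\cS_{r-1}(CP^{11/2})|\gg P^{299(r-1)/300}$. So the pair
$$
\left(r-1,\ 1-\frac{2(r-1)}{11}\cdot\frac{299}{300}\right)
$$
is weakly attainable. We now choose a weakly attainable initial pair in
each case.
\begin{itemize}
\item For $r=3$ we take $(72,\,0.1865)$ from~\eqref{eq:start}.
\item For $r=4$ we have $(3,\,0.4564)$. Rule (a), applied six times with
$m=3$ and then seven times with $m=4$, gives $(49,\,0.1906)$.
\item For $r=5$ we have $(4,\,0.2752)$. Rule (a), applied six times with
$m=4$, gives $(28,\,0.1826)$.
\item For $r=6$ we take $(5,\,0.0940)$.
\end{itemize}
We then apply rule (b) $j$ times, obtaining a pair with $1210\Delta\le\xi$.
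After that we apply rule (c) $k$ times, obtaining a pair with $s$ summands.
The parameters are as follows.
$$
\begin{array}{c|c|c|c|c|c|c|c}
r&\text{initial pair}&j&\xi&k&\text{final }1210\Delta&s&2s+24r+1\\ \hline
3&(72,\,0.1865)&25&20.83&21&2.83\,(8/11)^3&285&643\\
4&(49,\,0.1906)&29&14.54&14&2.54\,(5/7)^2&279&655\\
5&(28,\,0.1826)&30&12.67&12&2.67\,(12/17)^2&268&657\\
6&(5,\,0.0940)&25&10.50&10&2.50\,(7/10)^2&215&575
\end{array}
$$
All entries in the sixth column are less than $1.331<4/3$. Since $Z$ in
Lemma~\ref{lem:finish} can be arbitrarily large, every integer is a sum of
exactly $t=2s+24r+1\le657$ values of $\tau$. Applying this to
$N-(657-t)\tau(1)$, we obtain Theorem~\ref{thm:order}.

\section{Proof of Lemma~\ref{lem:circle}}\label{sec:circle}

Let $g(\alpha)=\sum_{p\in\cP\setminus\cE}e(\alpha p^{11})$. The number of
representations in question is
$$
I=\int_0^1|g(\alpha)|^4\,\widehat{\cX}(\alpha)^2e(-n\alpha)\,d\alpha.
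$$
Put
$$
Q_0=\exp\bigl((\log P)^{1/4}\bigr),\qquad Q_1=P^{1/165},\qquad
H=P^4Y^{-1}(\log P)^{-4}.
$$
An integer $m$ with $0<|m|\le3Y$ has $O(\log P)$ prime divisors, and so
\begin{equation}\label{eq:div}
\sum_{\ell\mid m}\ell^{-4/5}\ll(\log P)^{1/5}.
\end{equation}

\medskip\noindent\emph{The minor arcs.}
Outside $\fM(Q_1)$ we have $|g(\alpha)|\lesssim P^{1-1/330}$, by
Lemma~\ref{lem:weyl}(ii) and the bound for $|\cE|$. By Parseval's identity
this set contributes
$$
\lesssim P^{4-4/330}|\cX|\lesssim H|\cX|^2P^{11\Delta-4/330}
$$
to $I$. The last exponent is negative, because $11\Delta_0=4/330$.

\medskip\noindent\emph{Removal of $\cE$.}
On $\fM(Q_1)$ we have $h(\alpha)\le2Q_1$ and $|f-g|\le P^{1-1/300}$. By
Lemma~\ref{lem:weyl}(iii), both $|f|$ and $|g|$ are
$\lesssim Ph(\alpha)^{-1/2}$ there. Hence replacing $g$ by $f$ on
$\fM(Q_1)$ introduces an error
$$
\lesssim|\cX|^2P^{4-1/300}\int_{\fM(Q_1)}h(\alpha)^{-3/2}\,d\alpha
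\lesssim H|\cX|^2P^{1/330-1/300}.
$$

\medskip\noindent\emph{Pruning.}
Let $Q_0\le Q\le Q_1$. By~\eqref{eq:div}, the number of divisors $q\le2Q$
of an integer $m$ with $0<|m|\le3Y$ is at most
$$
(2Q)^{4/5}\prod_{\ell\mid m}(1-\ell^{-4/5})^{-1}\ll Q^{5/6}.
$$
Summing over all $a$ modulo $q$ and using orthogonality, we find that
$$
\int_{\fM(2Q)}|\widehat{\cX}(\alpha)|^2d\alpha\le
\frac{4Q}Y\sum_{x,x'\in\cX}\#\{q\le2Q:\ q\mid x-x'\}
\ll\frac{Q^{11/6}|\cX|^2}Y.
$$
Here the terms with $x=x'$ are absorbed because $|\cX|\ge Q$. On
$\fM(Q_1)\setminus\fM(Q)$ we have $h(\alpha)>Q$, and so
$|f(\alpha)|^4\ll P^4Q^{-2+1/12}(\log P)^C$. Summing over $Q=2^iQ_0$, we
see that $\fM(Q_1)\setminus\fM(Q_0)$ contributes
$\ll H|\cX|^2Q_0^{-1/12}(\log P)^C$. We have shown that
\begin{equation}\label{eq:I}
I=\sum_{x,x'\in\cX}I_0(n-x-x')+O\left(\frac{H|\cX|^2}{\log P}\right),
\end{equation}
where
$$
I_0(m)=\int_{\fM(Q_0)}|f(\alpha)|^4e(-m\alpha)\,d\alpha.
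$$

\medskip\noindent\emph{The singular series.}
Let $0<|m|\le3Y$, and define
$$
S(q,a)=\sum_{\substack{b=1\\(b,q)=1}}^qe(ab^{11}/q),\qquad
B(q)=\varphi(q)^{-4}\sum_{\substack{a=1\\(a,q)=1}}^q|S(q,a)|^4e(-am/q).
$$
The function $B$ is multiplicative. For $\ell\nmid a$ the sum $S(\ell^j,a)$
vanishes if $j\ge3$, and also if $j=2$ and $\ell\ne11$. Moreover,
$$
S(\ell,a)=\sum_{\chi^{11}=\chi_0}\overline\chi(a)G(\chi),
$$
where $G(\chi)$ is the Gauss sum of the character $\chi$ modulo $\ell$, so
that $|G(\chi)|\le\ell^{1/2}$. We expand the fourth power. If
$\ell\nmid m$, the resulting sum over $a$ is again a Gauss sum. This gives
$$
B(\ell)\ll\ell^{-3/2}\quad(\ell\nmid m),\qquad
B(\ell)\ll\ell^{-1}\quad(\ell\mid m).
$$
Together with~\eqref{eq:div}, these bounds imply that
\begin{equation}\label{eq:B}
B(q)\ll\frac{d(q)^C}q,\qquad
\sum_{q\ge1}|B(q)|q^{1/5}\ll\exp\bigl(C(\log P)^{1/5}\bigr).
\end{equation}

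Choose an absolute constant $\ell_0\ge11$ such that $|B(\ell)|\le1/2$ for
all $\ell>\ell_0$, and put $M=\prod_{\ell\le\ell_0}\ell^2$. The Euler factor
of $\mathfrak S(m)=\sum_qB(q)$ at $\ell$ equals
$\ell^2\varphi(\ell^2)^{-4}$ times the number of solutions in units of
$$
b_1^{11}+b_2^{11}-b_3^{11}-b_4^{11}\equiv m\pmod{\ell^2}.
$$
If $M\mid m$ and $\ell\le\ell_0$, then $b_1=\dots=b_4=1$ is a solution.
Hence for $M\mid m$ we have
\begin{equation}\label{eq:SS}
\mathfrak S(m)\gg\exp\Bigl(-C\sum_{\ell\mid m}\ell^{-1}\Bigr)
\gg(\log\log P)^{-C}.
\end{equation}

\medskip\noindent\emph{The major arcs.}
We use the theorems of Page and Siegel, see~\cite{Dav}. They show that the
prime number theorem for progressions modulo $q\le Q_0$ holds on $[P,2P]$
with error $O(P\exp(-c\sqrt{\log P}))$, where $c>0$, unless $q$ is a
multiple of one possible exceptional modulus $\tilde q$. This modulus, if
it exists, satisfies $\tilde q\gg_D(\log P)^D$ for every $D$. Thus, for
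every $D$,
\begin{equation}\label{eq:exc}
\sum_{q\le Q_0,\ \tilde q\mid q}\frac{d(q)^C}q\ll_D(\log P)^{-D}.
\end{equation}
By Lemma~\ref{lem:weyl}(iii) and~\eqref{eq:exc}, the arcs with
$\tilde q\mid q$ contribute $O(H/\log P)$ to $I_0(m)$. On the other arcs of
$\fM(Q_0)$, partial summation gives
$$
f(a/q+\beta)=\frac{S(q,a)}{\varphi(q)}v(\beta)
+O\bigl(Pe^{-(c/2)\sqrt{\log P}}\bigr),
$$
where
$$
v(\beta)=\int_P^{2P}\frac{e(\beta t^{11})}{\log t}\,dt
\ll\frac P{(1+Y|\beta|)\log P}.
$$
The function $v$ is the Fourier transform of a weight of order
$P/(Y\log P)$ on $[Y,2^{11}Y]$. By Fourier inversion,
$$
J(m):=\int_{\R}|v(\beta)|^4e(-m\beta)\,d\beta\asymp H\qquad(|m|\le3Y).
$$
It follows that
$$
I_0(m)=\sum_{q\le Q_0,\ \tilde q\nmid q}B(q)
\Bigl(J(m)+O\bigl(H(q/Q_0)^3\bigr)\Bigr)+O\left(\frac H{\log P}\right).
$$
By the second bound in~\eqref{eq:B}, the error terms inside the sum
contribute $O(H/\log P)$, and the terms with $q>Q_0$ may be added at the
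same cost. The terms with $q\le Q_0$ and $\tilde q\mid q$ may be added by
the first bound in~\eqref{eq:B} and~\eqref{eq:exc}. Using~\eqref{eq:SS}, we
conclude that
$$
I_0(m)=\mathfrak S(m)J(m)+O(H/\log P)\gg H(\log\log P)^{-C}
$$
for every nonzero multiple $m$ of $M$ with $|m|\le3Y$.

All the numbers $n-x-x'$ in~\eqref{eq:I} are multiples of $M$ in
$[-3Y,3Y]$. At most $|\cX|$ pairs $(x,x')$ give zero, and $I_0(0)\ge0$.
Therefore $I\gg H|\cX|^2(\log\log P)^{-C}$, so $I>0$. This proves
Lemma~\ref{lem:circle}.

\end{document}
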